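\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sA}{\mathscr{A}}

\title{Branching random walk on a bounded degree graph\\ is recurrent on its own trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle a conjecture of Benjamini, Gurel-Gurevich, and Lyons (Ann.\ Probab.\ 2007), according to which the trace of a branching random walk is almost surely recurrent for branching random walk with the same offspring law. The conjecture holds on every bounded degree graph: if the process escapes to infinity, its trace has spectral radius $1$. Without the degree bound it is false, even for planar graphs. When edges are weighted by their crossing numbers and the offspring law has mean $m$ and finite variance, it holds for every irreducible Markov chain: on the escape event, the weighted trace has spectral radius at least $2/(m+1)$, and this constant is optimal.
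\end{abstract}

\section{Introduction}

Let $P$ be the transition matrix of an irreducible Markov chain on a countably infinite set $V$, and let $\mu$ be a law on $\{0,1,\ldots\}$ with mean $1<m<\infty$. A \textbf{branching random walk} starts with one particle at a state $o$. Each particle independently has a $\mu$-distributed number of children, and each child takes an independent step from the position of its parent. When $P$ is simple random walk on a graph, the \textbf{trace} is the subgraph formed by the edges that are ever crossed.

Following Benjamini and Peres \cite{BP}, we call the process \textbf{recurrent} if it visits $o$ infinitely often with positive probability, and \textbf{transient} otherwise. This is governed by the \textbf{spectral radius} $\rho=\limsup_n P^n(o,o)^{1/n}$. If $m\rho<1$ then the expected number of visits to $o$ is finite. If $m\rho>1$ then $m^nP^n(o,o)>1$ for some $n$, so the visits to $o$ contain a supercritical Galton--Watson process. Gantert and M\"uller \cite{GM} showed that the critical case is transient.

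Benjamini, Gurel-Gurevich, and Lyons \cite{BGL} proved that the trace of a single transient random walk is a recurrent graph, even when its edges are weighted by their crossing numbers; see \cite{BH} for nonreversible chains. They proposed the following analogue.

\begin{conjecture}[Benjamini, Gurel-Gurevich, and Lyons 2007]\label{conj}
The trace of a branching random walk on a graph is almost surely recurrent for branching random walk with the same offspring law.
\end{conjecture}

Benjamini and M\"uller \cite{BM} proved this for Cayley graphs and, more generally, in the setting of unimodular random graphs. Their proof rests on the unimodularity of the trace, as does the later work of Hutchcroft \cite{Hut} on its ends. As far as we know, the conjecture has remained open for graphs without such homogeneity. One obstacle is that the spectral radius, unlike effective conductance, is not monotone under passing to subgraphs. Another is that on an inhomogeneous graph the process can escape to infinity with positive probability even when $m\rho>1$, in which case all expected crossing numbers are infinite.

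In this paper we prove Conjecture~\ref{conj} for all graphs of bounded degree, prove a weighted version for all Markov chains, and show that the unweighted conjecture fails for unbounded degrees.

Let $\sT$ be the \textbf{escape event}, on which the process survives forever but visits each state only finitely often. A \textbf{pipe} of length $L$ in a graph is a self-avoiding path on $L$ vertices, each of which has degree at most two in that graph. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a graph of bounded degree and let $\mu$ have mean $1<m<\infty$. Almost surely on $\sT$, the trace contains arbitrarily long pipes. In particular it has spectral radius $1$, and every supercritical branching random walk on it is recurrent.
\end{theorem}

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds for every graph of bounded degree.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor} given Theorem~\ref{thm:main}]
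If the process dies out then the trace is finite, and on $\sT$ the theorem applies. Otherwise some vertex is visited infinitely often. By the conditional Borel--Cantelli lemma, every edge is then crossed infinitely often, so the trace is $G$. If this last case has positive probability, then branching random walk on $G$ is recurrent by definition.
\end{proof}

\begin{remark}
On Cayley graphs, \cite{BM} proves \emph{strong} recurrence, meaning that the second process returns infinitely often with probability one. Corollary~\ref{cor} cannot be strengthened in this way. On a regular tree of large degree with a ray attached, the process is recurrent but not strongly recurrent, and its trace is the whole graph with positive probability. We do not determine whether strong recurrence always holds on $\sT$.
\end{remark}

\textbf{Weighted traces.} Let $N(x,y)$ be the number of particles at $y$ whose parent is at $x$. On $\sT$, the \textbf{weighted trace} is the locally finite network on the visited states with conductances $N(x,y)+N(y,x)$. For this network neither bounded degrees nor reversibility is needed.

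\begin{theorem}\label{thm:weighted}
Let $P$ be any irreducible Markov chain, and let $\mu$ have mean $m>1$ and finite variance. Almost surely on $\sT$, the weighted trace has spectral radius at least $2/(m+1)$. In particular, branching random walk on it with offspring law $\mu$ is recurrent.
\end{theorem}

Proposition~\ref{prop:sharp} shows that the constant $2/(m+1)$ is optimal for every $m$.

\medskip
\textbf{The conjecture fails for unbounded degrees.} For a single walk, recurrence of the weighted trace implies that of the unweighted trace by Rayleigh monotonicity. The corresponding implication for branching random walk is false.

\begin{theorem}\label{thm:counter}
There exists $m_0>1$ with the following property. For every $\mu$ with $\mu(0)=0$ and $1<m<m_0$, there is a locally finite planar graph $G$ with $\rho(G)<1/m$ such that, with positive probability, the trace also has spectral radius less than $1/m$. In particular, Conjecture~\ref{conj} fails for $G$.
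\end{theorem}

\textbf{About the proofs.} Our starting point is the method by which Halberstam and Hutchcroft \cite{HH}, building on Benjamini, Gurel-Gurevich, and Schramm \cite{BGS}, find cut times of Markov chains. They dispense with geometry and follow the probability of hitting the origin along the trajectory. When this probability drops by a definite factor, the drop has a definite chance of being permanent, and L\'evy's zero-one law turns infinitely many such chances into a certainty. They also use a spatially dependent killing to make a Green's function decay along the walk. We adapt both ideas to branching processes. The new difficulty is that a pipe must be protected from all the other branches of the family tree, as well as from the descendants of the particle that made it.

Long line segments were already the source of recurrence in \cite{BM}. Our use of level sets of the hitting probability in Theorem~\ref{thm:weighted} is in the spirit of \cite{BGL}.

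\medskip
\noindent\textbf{Organisation.} Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:weighted} in Section~\ref{sec:weighted}. Section~\ref{sec:sharp} contains the counterexample and the optimality of $2/(m+1)$.

\medskip
\noindent\textbf{Notation.} Graphs are simple, connected and locally finite, and $B(x,r)$ is the ball of radius $r$ around $x$. We write $T$ for the ordered family tree, $f$ for the generating function of $\mu$, and $\sigma>0$ for the probability that $T$ is infinite. A particle $v$ has generation $|v|$, position $X_v$ and parent $\bar v$. Its \textbf{family} consists of $v$ and its descendants, and has family tree $T_v$. The law of the process started at $x$ is $\bbP_x$. For a network with conductances $c$ we use the standard formula \cite[Chapter 6]{LP}
\begin{equation}\label{eq:rayleigh}
\rho=\sup_\phi \frac{\sum_{x,y}c(x,y)\phi(x)\phi(y)}{\sum_{x,y}c(x,y)\phi(x)^2}.
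\end{equation}
The supremum may be taken over all nonzero $\phi$ with finite denominator, or only over those with finite support.

\section{Proof of the main theorem}\label{sec:main}

Sections~\ref{sub:strategy} and~\ref{sub:killing} apply to any irreducible chain. Bounded degrees enter in Section~\ref{sub:room}.

\subsection{The strategy and the hitting probability process}\label{sub:strategy}

We follow one infinite line of descent, revealing each family that branches off it in full as we pass. We show that the line infinitely often comes close to a large ball that nothing revealed so far has visited. At each such time there is a uniformly positive chance that all the remaining particles cross this ball along a single path and never come back.

Both steps use the function
\[
h(x)=\bbP_x(\text{some particle visits } o),
\]
which is positive and has $h(o)=1$. For $x\neq o$ we have $h(x)=1-f(1-Ph(x))$, and hence
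\begin{equation}\label{eq:compare}
(1-\mu(0))Ph(x)\leq h(x)\leq mPh(x).
\end{equation}
Applying the branching property to the first particle, in breadth-first order, that visits a finite set $A$ gives
\begin{equation}\label{eq:permadrop}
\bbP_x(\text{some particle visits } A)\leq \frac{h(x)}{\min_A h}.
\end{equation}
This is the branching version of the permadrop estimate in \cite{HH}.

\begin{lemma}\label{lem:decay}
Almost surely on $\sT$, we have $\max_{|v|=n}h(X_v)\to0$.
\end{lemma}

\begin{proof}
Let $\mathcal F_n$ be generated by generations $0,\ldots,n$, and let $A_k$ be the event that a particle of generation at least $k$ visits $o$. For $n\geq k$ we have $\max_{|v|=n}h(X_v)\leq\bbP_o(A_k\mid\mathcal F_n)$. By L\'evy's zero-one law the right side tends to $\mathbf 1_{A_k}$. On $\sT$, some $A_k$ fails.
\end{proof}

\subsection{Spatially dependent killing}\label{sub:killing}

The Green's function of $mP$ may be infinite. We therefore replace $m$ by the smaller, spatially dependent rate
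\[
b(x)=f'(1-Ph(x))\quad (x\neq o),\qquad b(o)=0.
\]
This is the rate that appears when a branching process is conditioned to avoid a set. Put $Q(x,y)=b(x)P(x,y)$ and $\bbG=\sum_{n\geq0}Q^n$. For a path $\gamma=(\gamma_0,\ldots,\gamma_n)$, write $Q(\gamma)=\prod_{i<n}Q(\gamma_i,\gamma_{i+1})$. Let $\sA$ be the event that no particle visits $o$.

\begin{lemma}\label{lem:killing}
For every path $\gamma=(\gamma_0,\ldots,\gamma_n)$,
\begin{equation}\label{eq:path}
\bbE_{\gamma_0}\bigl[\mathbf 1_{\sA}\,\#\{v:\text{the ancestral line of $v$ follows }\gamma\}\bigr]=Q(\gamma)(1-h(\gamma_n)).
\end{equation}
Moreover, there is a constant $C=C(\mu)$ such that
\begin{equation}\label{eq:green}
\sum_y\bbG(x,y)h(y)^2\leq Ch(x)\qquad\text{for every }x.
\end{equation}
\end{lemma}

\begin{proof}
We prove \eqref{eq:path} by induction on $n$. It is clear if $n=0$ or $\gamma_0=o$. Otherwise, one child must step to $\gamma_1$ and continue the path, while the families of its siblings avoid $o$. This contributes the factor
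\[
\sum_k\mu(k)\,k\,(1-Ph(\gamma_0))^{k-1}P(\gamma_0,\gamma_1)=Q(\gamma_0,\gamma_1).
\]

Now let $\kappa=h-Qh$, so that $\kappa(o)=1$. Start the process at $x\neq o$. Then $h(x)$ is the probability that the family of at least one child visits $o$, and $Qh(x)$ is the probability that the family of exactly one child does. Using \eqref{eq:compare}, we get
\[
\kappa(x)\geq\mu([2,\infty))\,(Ph(x))^2\geq \mu([2,\infty))\,m^{-2}h(x)^2.
\]
Since $\sum_{n<N}Q^n\kappa=h-Q^Nh\leq h$ for every $N$, this proves \eqref{eq:green}.
\end{proof}

In particular, $Qh\leq h$ and $\bbG$ is finite. The ratio $\bbF(x,y)=\bbG(x,y)/\bbG(y,y)$ is the total $Q$-weight of the paths from $x$ that end at their first visit to $y$. It satisfies
\begin{equation}\label{eq:F}
\bbP_x(\sA,\ y\text{ is visited})\leq\bbF(x,y),\qquad
Q\bbF(\cdot,y)\leq\bbF(\cdot,y),\qquad
\bbF(x,y)\bbF(y,z)\leq\bbF(x,z).
\end{equation}
The first inequality follows from \eqref{eq:path}, and the second from $Q\bbG\leq\bbG$. The third holds because $\bbF(x,y)\bbG(y,z)$ is the weight of those paths from $x$ to $z$ that visit $y$.

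\subsection{Finding unvisited balls}\label{sub:room}

For the rest of Section~\ref{sec:main}, $P$ is simple random walk on a graph with degrees at most $D$. Fix $\lambda\in(1,m)$. By \eqref{eq:compare} there is $\varepsilon_0\in(0,1)$ such that $b\geq\lambda$ on $U=\{h\leq\varepsilon_0\}$. Thus $o\notin U$, and
\begin{equation}\label{eq:super}
Ph\leq h/\lambda\qquad\text{on }U.
\end{equation}
By \eqref{eq:compare}, the values of $h$ at neighbouring vertices differ by at most a constant factor. Reversing paths and applying \eqref{eq:green} gives, for $x,y\in U$,
\begin{equation}\label{eq:reverse}
\bbF(x,y)\leq\bbG(x,y)=\frac{b(x)\deg(y)}{b(y)\deg(x)}\,\bbG(y,x)\leq \frac{CmD}{h(x)^2}\,h(y).
\end{equation}
So a vertex from which it is hard to return to $o$ is also hard to reach while avoiding $o$.

Let $\mathbf P$ be $\bbP_o$ conditioned on survival. Let $w_0,w_1,\ldots$ be the leftmost infinite line of descent, and put $Y_n=X_{w_n}$. The line is determined by $T$, so under $\mathbf P$ the process $Y$ is a simple random walk independent of $T$. Each $T_{w_n}$ is a Galton--Watson tree conditioned to survive. Let $\mathcal R_n$ be the set of positions of all particles that are not strict descendants of $w_n$.

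\begin{proposition}\label{prop:room}
Let $r\geq1$. Almost surely on $\sT$, there exists $K$ such that $B(Y_n,r)\cap\mathcal R_{n-K}=\varnothing$ for infinitely many $n$.
\end{proposition}

\begin{proof}
Let $\sT_N$ be the event that the process survives and all particles of generation at least $N$ lie in $U$. By Lemma~\ref{lem:decay}, it suffices to work on $\sT_N$ for a fixed $N$. By \eqref{eq:super}, the process $(\lambda^nh(Y_n))_{n\geq N}$, stopped on leaving $U$, is a nonnegative supermartingale. We may therefore condition on a trajectory $Y$ such that
\[
Y_n\in U\text{ for all }n\geq N\qquad\text{and}\qquad h(Y_n)=O(\lambda^{-n}).
\]

For $n\geq N$, let $Z_n=\bbF(Y_N,Y_n)$. This is positive, and it is $O(\lambda^{-n})$ by \eqref{eq:reverse}. With $\theta=\lambda^{-1/2}$, the positive sequence $\theta^{-n}Z_n$ tends to zero, so it equals its running minimum infinitely often. Call such times $n$ \textbf{records}. For a record $n$, \eqref{eq:F} gives
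\begin{equation}\label{eq:record}
\bbF(Y_j,Y_n)\leq Z_n/Z_j\leq\theta^{\,n-j}\qquad\text{for }N\leq j\leq n.
\end{equation}

Fix $K$ with $\theta^K<D^{-r}$. Let $n\geq N+K$ be a large record and write $B=B(Y_n,r)$. Since $h(Y_n)\to0$, we may assume that $B\subseteq U$ and $B\cap B(o,N)=\varnothing$. Each step from a vertex of $U$ has $Q$-weight at least $1/D$, so $\bbF(z,Y_n)\geq D^{-r}$ for all $z\in B$. This has two consequences. First, by \eqref{eq:record}, none of $Y_N,\ldots,Y_{n-K}$ lies in $B$. Second, by \eqref{eq:F},
\[
\Psi(x):=\bbP_x(\sA,\ B\text{ is visited})\leq\sum_{z\in B}\bbF(x,z)\leq C_r\bbF(x,Y_n)
\]
for every $x$, where $C_r$ depends only on $r$ and $D$.

Suppose that $\sT_N$ holds and $\mathcal R_{n-K}$ meets $B$. Then there is a particle $v$ off the line whose family visits $B$ and avoids $o$, and such that either
\begin{enumerate}
\item[(a)] $v$ is a child of $w_j$ for some $N\leq j<n-K$, or
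\item[(b)] $|v|=N$ and $X_v\in B(o,N)\cap U$.
\end{enumerate}
Let $\Psi_t(x)$ be the probability defining $\Psi(x)$, conditioned on the family tree being $t$. Given $T$ and $Y$, the family of a child $v\neq w_{j+1}$ of $w_j$ visits $B$ and avoids $o$ with probability $P\Psi_{T_v}(Y_j)$. Sum this expression over all children of $w_j$ and average over $T_{w_j}$, whose law has density at most $1/\sigma$ with respect to the Galton--Watson law. The result is at most
\[
\frac m\sigma P\Psi(Y_j)\leq\frac{mC_r}{\sigma}\,\bbF(Y_j,Y_n)\leq\frac{mC_r}{\sigma}\,\theta^{\,n-j},
\]
where we used $b(Y_j)\geq1$, \eqref{eq:F} and \eqref{eq:record}. In the same way, case (b) has conditional probability at most
\[
\frac{m^N}{\sigma}\sum_{x\in B(o,N)\cap U}\Psi(x),
\]
which tends to zero as $n\to\infty$ by \eqref{eq:reverse}. Summing over $j$ and applying Fatou's lemma along the records, we obtain
\[
\mathbf P\bigl(\sT_N,\ B(Y_n,r)\cap\mathcal R_{n-K}\neq\varnothing\text{ for all large }n\bigm| Y\bigr)\leq\frac{mC_r\theta^K}{\sigma(1-\theta)}.
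\]
The claim follows by letting $K\to\infty$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $L$, and choose $\ell\geq1$ with $\lambda^{-\ell}\leq\sigma/2$. Let $\mathcal H_n$ be generated by $w_0,\ldots,w_n$ together with the labels and positions of all particles that are not strict descendants of $w_n$. These $\sigma$-algebras increase and generate the whole process. Under $\mathbf P$, given $\mathcal H_n$, the family of $w_n$ is a branching random walk from $Y_n$ conditioned to survive.

Let $E_n^K\in\mathcal H_n$ be the event that some $y\in U\cap B(Y_n,K)$ has $B(y,2L)\cap\mathcal R_n=\varnothing$. We claim that there is a constant $\delta=\delta(K,L,\ell,D,\mu)>0$ such that
\begin{equation}\label{eq:chance}
\mathbf P(\text{the trace contains a pipe of length }L\mid\mathcal H_n)\geq\delta\qquad\text{on }E_n^K.
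\end{equation}

Given such a $y$, use \eqref{eq:super} to choose a path $y=y_0,y_1,\ldots,y_{2L+\ell}$ with $h(y_{i+1})\leq h(y_i)/\lambda$. This path is self-avoiding, and $A=\{y_0,\ldots,y_{2L}\}$ is disjoint from $\mathcal R_n$. Consider the route that takes a shortest path from $Y_n$ to $A$, runs along $(y_i)$ back to $y_0$, and then runs forward to $y_{2L+\ell}$. Its length is at most $M=K+4L+\ell$.

Fix $k\geq1$ with $\mu(k)>0$, and consider an unconditioned branching random walk from $Y_n$. With probability bounded below in terms of $M$, $D$ and $\mu$, every particle has exactly $k$ children and follows the route until its end. There are then at most $k^M$ particles, all at $y_{2L+\ell}$. By \eqref{eq:permadrop}, the family of each one independently survives and avoids $A$ with probability at least $\sigma-\lambda^{-\ell}\geq\sigma/2$. The event that all of this happens implies survival, so conditioning on survival only increases its probability.

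On this event, the only edges of the trace that meet $A$ are edges of the path $(y_i)$ and the edge by which the route first enters $A$. Hence at most one vertex of $A$ has degree greater than two in the trace, and $A$ contains a pipe of length $L$. This proves \eqref{eq:chance}.

By Proposition~\ref{prop:room} and Lemma~\ref{lem:decay}, almost surely on $\sT$ there is a $K$ for which $E_n^K$ occurs infinitely often. The left side of \eqref{eq:chance} then does not tend to zero, so by L\'evy's zero-one law the trace contains a pipe of length $L$. Taking $\phi$ in \eqref{eq:rayleigh} to be the indicator of this pipe gives $\rho\geq1-1/L$. Since $L$ was arbitrary, the proof is complete.
\end{proof}

\section{Weighted traces}\label{sec:weighted}

We now return to a general irreducible chain. In place of pipes, we test \eqref{eq:rayleigh} with a truncation of $h$. The next lemma ensures that this function is square-summable over the particles.

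\begin{lemma}\label{lem:square}
Almost surely on $\sT$, we have $\sum_v h(X_v)^2<\infty$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:killing} gives $\bbE_x[\mathbf 1_{\sA}\sum_vh(X_v)^2]\leq Ch(x)$. So almost surely the sum is finite over every family that avoids $o$. On $\sT$, this covers the families of all particles in some generation.
\end{proof}

We also use the Dubins--Savage inequality \cite{DS}: if $(M_k)$ is a square-integrable martingale with $M_0=0$ and predictable quadratic variation $\langle M\rangle_k$, then for all $a,K>0$,
\begin{equation}\label{eq:DS}
\bbP\bigl(M_k\geq a\langle M\rangle_k+K\text{ for some }k\bigr)\leq\frac1{1+aK}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $\Xi$ be the second moment of $\mu$. Fix $t\in(0,1)$, and put
\[
\phi=\min\{h/t,1\},\qquad \phi_v=\phi(X_v),\qquad S=S(t)=\sum_v\phi_v^2.
\]
On $\sT$, the sum $S(t)$ is finite by Lemma~\ref{lem:square}. It tends to infinity as $t\downarrow0$, because $h>0$ and there are infinitely many particles.

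If $\phi(x)<1$ then $x\neq o$, and Taylor's theorem gives $mPh(x)-h(x)\leq\Xi\,(Ph(x))^2$. Together with \eqref{eq:compare}, this shows that everywhere
\begin{equation}\label{eq:drift}
(1-\phi)(mP\phi-\phi)\leq C_1t\phi^2,\qquad\text{where } C_1=\Xi/(1-\mu(0))^2.
\end{equation}

List the particles in breadth-first order as $u_1,u_2,\ldots$, and at step $i$ reveal the children of $u_i$ and their positions. For a particle $u$, let $\xi_u$ be its number of children, and put
\[
A_u=\sum_{v:\bar v=u}\phi_v,\qquad B_u=\sum_{v:\bar v=u}\phi_v^2.
\]
With $\sum^{(k)}$ denoting a sum over $u\in\{u_1,\ldots,u_k\}$, define the martingales
\begin{gather*}
M^1_k=\sum\nolimits^{(k)}(1-\phi_u)\bigl(A_u-mP\phi(X_u)\bigr),\\
M^2_k=\sum\nolimits^{(k)}\bigl(B_u-mP(\phi^2)(X_u)\bigr),\qquad
M^3_k=\sum\nolimits^{(k)}(\xi_u-m)\phi_u^2.
\end{gather*}
They are stopped if the process dies out. Since $B_u^2\leq A_u^2\leq\xi_uB_u$, each has predictable quadratic variation at most $\Xi V_k$, where
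\[
V_k=\sum\nolimits^{(k)}\bigl(\phi_u^2+mP(\phi^2)(X_u)\bigr).
\]
Fix $\varepsilon\in(0,1/4)$ and $K\geq1$. By \eqref{eq:DS}, the event
\[
\mathscr G_t=\bigl\{|M^i_k|\leq\varepsilon V_k+K\text{ for all }k\text{ and }i=1,2,3\bigr\}
\]
has probability at least $1-6\Xi/(\varepsilon K)$, whatever the value of $t$.

Suppose that $\sT\cap\mathscr G_t$ holds. Then $V_k\leq2S+|M_k^2|\leq2S+\varepsilon V_k+K$, so that $V_k\leq4S+2K$. All three martingales are therefore bounded in absolute value by $\eta=4\varepsilon S+2K$. Each of $u_2,\ldots,u_k$ is a child of an earlier particle, so $\sum^{(k)}(A_u-\phi_u)\geq-1$. Using \eqref{eq:drift}, we deduce that
\[
\sum\nolimits^{(k)}\phi_u(A_u-\phi_u)\geq-1-\sum\nolimits^{(k)}(1-\phi_u)(A_u-\phi_u)\geq-1-\eta-C_1tS.
\]
Let $k\to\infty$ here and in the bound on $M^3$. With $v$ ranging over the non-root particles, we get
\[
\sum_v\phi_{\bar v}\phi_v\geq S-1-\eta-C_1tS
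\qquad\text{and}\qquad
\sum_v(\phi_{\bar v}^2+\phi_v^2)\leq(m+1)S+\eta.
\]
By \eqref{eq:rayleigh}, the spectral radius of the weighted trace satisfies
\[
\rho\geq\frac{2\sum_v\phi_{\bar v}\phi_v}{\sum_v(\phi_{\bar v}^2+\phi_v^2)}\geq\frac{2(S-1-\eta-C_1tS)}{(m+1)S+\eta}.
\]

With probability at least $1-6\Xi/(\varepsilon K)$, the event $\mathscr G_t$ holds for infinitely many of the scales $t=e^{-n}$. When this happens and $\sT$ holds, we obtain $\rho\geq2(1-4\varepsilon)/(m+1+4\varepsilon)$. Letting $K\to\infty$ and then $\varepsilon\downarrow0$ proves the bound. Recurrence follows because $2m/(m+1)>1$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

In both of our examples, the process passes through a sequence of levels and is slightly subcritical within each. The population then grows by a large factor from one level to the next, and the spectral radius of the trace can be estimated one level at a time.

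\subsection{Cascades}

Let $(R,F,W)$ be an integrable random vector, with $R$ and $F$ nonnegative integers. A \textbf{cascade} consists of jobs arranged in levels. Each job at level $n$ receives an independent copy of $(R,F,W)$. It creates $R$ further jobs at level $n$ and $F$ jobs at level $n+1$, and it has weight $W$. Let $K_n$ be the total number of jobs at level $n$, which is almost surely finite when $\bbE R<1$.

\begin{lemma}\label{lem:cascade}
Suppose that $\bbE R=1-s<1$ and $\beta:=\bbE F\geq16s$. There is a $k_0$ such that, if the cascade starts with $I\geq k_0$ jobs at level $1$, then with probability at least $1/2$ the following hold for all $n\geq1$:
\[
K_1\geq\frac I{2s},\qquad K_{n+1}\geq\frac{\beta}{6s}K_n,\qquad\text{the average weight at level $n$ is at most }\bbE W+4s.
\]
\end{lemma}

\begin{proof}
Process the levels in order, using a single i.i.d.\ sequence of triples. By the strong law we can choose $k_0$ such that, with probability at least $1/2$, each of the three partial sums of length $k$ is within $sk$ of its mean for all $k\geq k_0$. We work on this event. Then $K_1\geq I+(1-2s)K_1$, which is the first claim.

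Put $T_n=K_1+\cdots+K_n$. Each of the three sums over level $n$ is within $2sT_n$ of $K_n$ times the corresponding mean. Suppose that $T_n\leq2K_n$, as holds for $n=1$. The claim about weights at level $n$ follows, and
\[
K_{n+1}\geq(\beta-4s)K_n+(1-s)K_{n+1}-2s(K_{n+1}+2K_n).
\]
Thus $3sK_{n+1}\geq(\beta-8s)K_n\geq\beta K_n/2$. In particular $K_{n+1}\geq2K_n$, so $T_{n+1}\leq2K_{n+1}$ and the induction continues.
\end{proof}

By \eqref{eq:rayleigh}, a graph has $\rho\leq1/z$ if the form
\[
\mathcal Q_z(\phi)=\sum_{\text{edges }xy}\bigl(\phi(x)^2+\phi(y)^2-2z\phi(x)\phi(y)\bigr)
\]
is nonnegative on finitely supported functions. The same holds for a weighted trace, with one term for each step taken by a particle. We check this using the following consequence of the inequality $C|xy|\leq\frac\delta2x^2+\frac{C^2}{2\delta}y^2$: for finitely supported $(x_n)$,
\begin{equation}\label{eq:tridiagonal}
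K_{n+1}\geq(C/\delta)^2K_n\text{ for all }n\geq0\quad\Longrightarrow\quad\sum_{n\geq0}K_n\bigl(\delta x_n^2-C|x_nx_{n+1}|\bigr)\geq0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:counter}}

The counterexample exploits dead ends. An excursion of simple random walk into a pendant path of length $L$ takes $2L$ steps on average, but its mean depth is only of order $\log L$. Such paths therefore delay the walk on the trace much less than they delay the original walk.

A \textbf{chain graph} has vertices $0,1,2,\ldots$, called hubs, with finitely many \textbf{pieces} attached to each hub. A piece at hub $n$ is either a pendant path of length at most $5$, or a \textbf{bridge}, meaning a path of length two from $n$ to $n+1$. Distinct pieces share only hubs, and there is at least one bridge at each hub. Chain graphs are simple, planar and locally finite.

Define $r_0(z)=1$ and $r_j(z)=z^2/(2-r_{j-1}(z))$. Then
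\begin{equation}\label{eq:rj}
r_j(1+\varepsilon)=1+2j\varepsilon+O(\varepsilon^2)\qquad\text{for }j\leq5.
\end{equation}
We take $m$ close enough to $1$ that $r_j(m)<2$ for all $j\leq5$; in particular $m^2<2$. A pendant path of length $j$ is given \textbf{weight} $r_j(m)$, and a bridge is given weight $m^2/2$.

\begin{lemma}\label{lem:chain}
Let $\delta>0$, and consider a chain graph with $K_n$ pieces at hub $n$. Suppose that, for every $n\geq0$, these pieces have average weight at most $1-2\delta$ and $K_{n+1}\geq4\delta^{-2}K_n$. Then $\rho<1/m$.
\end{lemma}

\begin{proof}
Choose $z>m$ such that $r_j(z)<2$ for $j\leq5$, and such that replacing $m$ by $z$ raises each weight by at most $\delta$. Write $x_n=\phi(n)$, and minimise the contribution of each piece to $\mathcal Q_z(\phi)$ over its non-hub vertices. By induction on $j$, a pendant path of length $j$ at hub $n$ contributes at least
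\[
\min_u\bigl[x_n^2+u^2-2zx_nu+(1-r_{j-1}(z))u^2\bigr]=(1-r_j(z))x_n^2.
\]
A bridge contributes at least
\[
x_n^2+x_{n+1}^2-\tfrac{z^2}{2}(x_n+x_{n+1})^2\geq\bigl(1-\tfrac{z^2}2\bigr)x_n^2-2|x_nx_{n+1}|.
\]
Hence $\mathcal Q_z(\phi)\geq\sum_nK_n(\delta x_n^2-2|x_nx_{n+1}|)$, which is nonnegative by \eqref{eq:tridiagonal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The graph $G$ will be a chain graph with $o=0$. At hub $n$ it has $ac_n$ pendant paths of length $5$ and $(1-a)c_n$ bridges, where $a\in(0,1)$ is rational and $(c_n)$ grows rapidly.

\medskip
\noindent\textbf{The ideal process.} We first study a process in which each child of a particle at hub $n$ enters a newly created piece at that hub. This piece is a pendant path of length $5$ with probability $a$, and a bridge otherwise.

Regard such a child as a job at level $n$, and follow each of its lines of descent until it reaches a hub. For $m$ close to $1$, this involves finitely many particles in expectation. Let $R$ and $F$ be the total numbers of children of the particles stopped at hubs $n$ and $n+1$ respectively. The edges crossed form a piece, and we let $W$ be its weight. This defines a cascade, and the trace of the ideal process is the union of these pieces.

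Let $\tau_j$ be the time at which simple random walk, started next to the hub on a pendant path of length $j$, reaches the hub. A first-step decomposition gives $m\bbE[m^{\tau_j}]=r_j(m)$. Therefore
\[
\bbE R=ar_5(m)+(1-a)\frac{m^2}2,\qquad \beta=\bbE F=(1-a)\frac{m^2}2.
\]
Let $J$ be the greatest depth reached by a job that enters a pendant path. A job that enters a bridge crosses only its first edge with probability $f(1/2)$. In that case it leaves a pendant path of length one, which has weight $m^2$. So
\[
\bbE W=a\,\bbE[r_J(m)]+(1-a)\frac{m^2}2\bigl(1+f(1/2)\bigr).
\]

\medskip
\noindent\textbf{Choice of $m_0$ and $a$.} Write $m=1+\varepsilon$. Since $\mu(0)=0$, each particle has exactly one child with probability at least $1-\varepsilon$. Hence, uniformly in $\mu$ as $\varepsilon\to0$, we have $f(1/2)\to1/2$ and, by gambler's ruin,
\[
\bbE J\to1+\tfrac12+\tfrac13+\tfrac14+\tfrac15=\tfrac{137}{60}.
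\]
Let $a_*$ be the value of $a$ for which $\bbE R=1$. By \eqref{eq:rj},
\[
1-a_*=\frac{r_5(m)-1}{r_5(m)-m^2/2}=(20+o(1))\varepsilon.
\]
At $a=a_*$ we therefore have
\[
\bbE W-1=\Bigl(2\cdot\frac{137}{60}-\frac{20}{4}+o(1)\Bigr)\varepsilon=\Bigl(-\frac{13}{30}+o(1)\Bigr)\varepsilon.
\]
Choose $m_0$ so that this is negative, and the earlier requirements on $m$ hold, whenever $1<m<m_0$.

Now fix $\mu$. Take $\delta>0$ such that $m^2/2<1-2\delta$ and such that $\bbE W<1-2\delta$ at $a=a_*$. As $a\uparrow a_*$, the quantity $s=1-\bbE R$ decreases to zero while $\beta$ stays bounded away from zero. We can thus fix a rational $a<a_*$ with
\[
\bbE W+4s\leq1-2\delta,\qquad\beta\geq16s,\qquad\min\Bigl\{\frac1{2s},\frac\beta{6s}\Bigr\}\geq\frac4{\delta^2}.
\]

\medskip
\noindent\textbf{The ideal trace.} Let $k_0$ be as in Lemma~\ref{lem:cascade}. A job has positive probability of leaving a complete bridge with $R\geq1$, and also of leaving a complete bridge with $R=0$. So with positive probability $K_0\geq k_0$ and every job at level $0$ leaves a complete bridge. On this event, level $1$ starts with at least $K_0$ jobs. Lemmas~\ref{lem:cascade} and~\ref{lem:chain} now show that the ideal trace has spectral radius less than $1/m$ with some probability $p>0$.

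\medskip
\noindent\textbf{Choice of $c_n$.} Put $c_{-1}=0$. In $G$, a child of a particle at hub $n$ enters a bridge leading back to $n-1$ with probability at most $c_{n-1}/c_n$. Otherwise it enters a uniformly chosen piece at hub $n$. To couple the two processes, give each ideal job an independent coin for the backward step, and an independent uniformly chosen piece of $G$ of the correct type and level. If no backward step occurs and no piece is chosen twice, the two traces are isomorphic.

The probability of such a failure at level $n$ is at most
\[
\bbE\min\Bigl\{1,\ \frac{K_nc_{n-1}}{c_n}+\frac{K_n^2}{\min\{a,1-a\}\,c_n}\Bigr\}.
\]
The law of $K_n$ does not depend on $(c_n)$. We may therefore choose the $c_n$ recursively so that this bound is at most $2^{-n-2}p$, the numbers $c_n$ and $ac_n$ are integers, and $c_n\geq16s^{-2}c_{n-1}$. The trace in $G$ then has spectral radius less than $1/m$ with probability at least $p/2$. Finally, the pieces at each hub of $G$ have average weight $\bbE R=1-s$, so Lemma~\ref{lem:chain} with $\delta=s/2$ gives $\rho(G)<1/m$.
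\end{proof}

\begin{remark}
It is also suggested in \cite{BGL} that the conjecture might extend to general tree-indexed walks. Since generation $n$ of $T$ has size $O(m^n)$ almost surely, Theorem~\ref{thm:counter} and Fubini's theorem give a deterministic tree for which this extension fails. We do not know whether Conjecture~\ref{conj} has counterexamples when $m$ is large.
\end{remark}

\subsection{Optimality of the constant for birth-death chains}

\begin{proposition}\label{prop:sharp}
Let $\mu(0)=0$ and $1<z<(m+1)/2$. There is an irreducible birth-death chain for which, with positive probability, $\sT$ holds and the weighted trace has spectral radius at most $1/z$.
\end{proposition}

\begin{proof}
Define $\delta>0$ by $(2z-1)/m=1-2\delta$, and let $s>0$ be small. First consider the chain on $\{0,1,\ldots\}$, started at $0$, that stays put with probability $(1-s)/m$ and otherwise moves up by one. Regard each child of a particle at $n$ as a job at level $n$, and let $\xi$ be its own number of children. Set $(R,F,W)=(\xi,0,2z-1)$ if it stays put, and $(R,F,W)=(0,\xi,0)$ if it moves. Then
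\[
\bbE R=1-s,\qquad \bbE F\geq m-1,\qquad\bbE W\leq1-2\delta.
\]
With $x_n=\phi(n)$, a job at level $n$ contributes at least $(1-W)x_n^2-2z|x_nx_{n+1}|$ to $\mathcal Q_z(\phi)$.

Choose $j\geq m$ with $\mu(j)>0$, and let $k_0$ be as in Lemma~\ref{lem:cascade}. With positive probability exactly $k_0$ particles visit $0$ and each has $j$ children. Then level $0$ has $K_0=jk_0$ jobs, of average weight at most $(2z-1)/j\leq1-2\delta$, and level $1$ starts with at least $K_0/2\geq k_0$ jobs. If $s$ is small enough, Lemma~\ref{lem:cascade} shows that with positive probability every level has average weight at most $1-\delta$ and $K_{n+1}\geq(2z/\delta)^2K_n$ for all $n\geq0$. On this event $\sT$ holds, and $\mathcal Q_z\geq0$ by \eqref{eq:tridiagonal}.

To make the chain irreducible, replace each upward step from $n\geq1$ by a downward step with probability $\varepsilon_n>0$. The two processes can be coupled to agree except with probability at most $\sum_n\bbE\min\{1,\varepsilon_nK_n\}$. This can be made arbitrarily small by the choice of $(\varepsilon_n)$.
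\end{proof}

\begin{thebibliography}{10}

\bibitem{BGL}
I.~Benjamini, O.~Gurel-Gurevich, and R.~Lyons.
Recurrence of random walk traces.
\emph{Ann. Probab.}, 35(2):732--738, 2007.

\bibitem{BGS}
I.~Benjamini, O.~Gurel-Gurevich, and O.~Schramm.
Cutpoints and resistance of random walk paths.
\emph{Ann. Probab.}, 39(3):1122--1136, 2011.

\bibitem{BH}
I.~Benjamini and J.~Hermon.
Recurrence of Markov chain traces.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(1):734--759, 2020.

\bibitem{BM}
I.~Benjamini and S.~M\"uller.
On the trace of branching random walks.
\emph{Groups Geom. Dyn.}, 6(2):231--247, 2012.

\bibitem{BP}
I.~Benjamini and Y.~Peres.
Markov chains indexed by trees.
\emph{Ann. Probab.}, 22(1):219--243, 1994.

\bibitem{DS}
L.~E. Dubins and L.~J. Savage.
A Tchebycheff-like inequality for stochastic processes.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 53:274--275, 1965.

\bibitem{GM}
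N.~Gantert and S.~M\"uller.
The critical branching Markov chain is transient.
\emph{Markov Process. Related Fields}, 12(4):805--814, 2006.

\bibitem{HH}
N.~Halberstam and T.~Hutchcroft.
Most transient random walks have infinitely many cut times.
arXiv preprint, 2022.

\bibitem{Hut}
T.~Hutchcroft.
Non-intersection of transient branching random walks.
\emph{Probab. Theory Related Fields}, 178, 2020. arXiv:1910.01018.

\bibitem{LP}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, New York, 2016.

\end{thebibliography}

\end{document}
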